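# Intrinsic flat stability of the positive mass theorem for graphs, by averaging distance functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof that asymptotically flat graphs of nonnegative scalar curvature and small ADM mass are close to Euclidean space in the intrinsic flat sense. We prove the theorem in the full form established by Huang, Lee and Perales, with horizons allowed and for geodesic balls of every radius. The idea is to average the Kuratowski embedding of the manifold over small Euclidean balls. The graph of the averaged map is an exact isometric copy of the Euclidean ball, and it lies close to an isometric copy of the manifold. The proof uses no compactness theorem, limit space or subsequence, and it gives a power rate in the mass.

## 1. The theorem

All balls are closed. We write $B(x,r)$ for balls in $\mathbb R^n$ and put $B(r)=B(0,r)$. The symbol $|\cdot|$ also denotes the volume of a region, or the area of a hypersurface, in $\mathbb R^n$. Let $\pi:\mathbb R^{n+1}\to\mathbb R^n$ be the vertical projection.

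Fix $n\ge3$, $r_0,\gamma,D>0$ and $\alpha<0$. The class $\mathcal G=\mathcal G_n(r_0,\gamma,D,\alpha)$ of [HLS] and [HLP, Definition 3.1] consists of smooth complete Riemannian manifolds $M$ of nonnegative scalar curvature, possibly with boundary. Each is smoothly and isometrically embedded in $\mathbb R^{n+1}$ as the graph of a function
$$f\in C^\infty(\mathbb R^n\setminus\overline U)\cap C^0(\mathbb R^n\setminus U).$$
Put $\Omega(r)=M\cap\pi^{-1}(B(r))$ and $\Sigma(r)=M\cap\pi^{-1}(\partial B(r))$. The following conditions are imposed.

* **(G1)** The set $U\subset B(r_0/2)$ is open and possibly empty. The function $f$ is constant on each component of $\partial U$, and $|\nabla f|\to\infty$ at $\partial U$.
* **(G2)** For almost every $h$, the level set $f^{-1}(h)$ is strictly mean-convex and outward-minimizing. The latter means that every bounded region containing the region it encloses has perimeter at least $|f^{-1}(h)|$.
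* **(G3)** $|\nabla f|\le\gamma$ for $|x|\ge r_0/2$, and $|\nabla f|\to0$ at infinity.
* **(G4)** If $n\ge5$, then $f$ has a finite limit at infinity. If $n=3,4$, there are a constant $\Lambda$ and a Schwarzschild profile $S$ such that $|f(x)-\Lambda-S(|x|)|\le\gamma|x|^\alpha$ for $|x|\ge r_0$.
* **(G5)** Every point of $\Omega(r_0)$ is within distance $D$ of $\Sigma(r_0)$ in $M$.

The profile with parameter $m'>0$ is $S(\rho)=\sqrt{8m'(\rho-2m')}$ for $n=3$ and $S(\rho)=\sqrt{2m'}\operatorname{arcosh}(\rho/\sqrt{2m'})$ for $n=4$. For $m'=0$ it is zero. We use only that $S$ is nondecreasing and that either $S\equiv0$ or $S\to\infty$.

As in [La, HL], the ADM mass of the graph is defined by
$$c_n\,m_{\rm ADM}(M)=\lim_{\rho\to\infty}\int_{\partial B(\rho)}X\cdot\frac{x}{|x|},\qquad X=\frac{(\Delta f)\nabla f-(\nabla^2f)\nabla f}{1+|\nabla f|^2},\tag{1}$$
where $c_n=2(n-1)|\partial B(1)|$. Let $d_{\mathcal F}$ be the intrinsic flat distance of Sormani and Wenger [SW]. Set
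$$\beta=\frac12\quad(n\ge5),\qquad\qquad\beta=\frac{|\alpha|}{1+2|\alpha|}\quad(n=3,4).$$

**Theorem 1.** *Given $r\ge r_0$ and $R>0$, there are $C,m_0>0$, depending only on $n,r_0,\gamma,D,\alpha,r,R$, with the following property. Let $0<m\le m_0$, and let $M\in\mathcal G$ satisfy $m_{\rm ADM}(M)\le m$.*

*(a) Whether $\Omega(r)$ carries its own length distance or the distance of $M$,*
$$d_{\mathcal F}\big(\Omega(r),B(r)\big)+\big|\operatorname{Vol}\Omega(r)-|B(r)|\big|\le C\,m^{\beta/(2n+2)}.$$

*(b) For every $p\in\Sigma(r_0)$, the geodesic ball $B_M(p,R)$, with the distance of $M$, satisfies*
$$d_{\mathcal F}\big(B_M(p,R),B(R)\big)+\big|\operatorname{Vol}B_M(p,R)-|B(R)|\big|\le C\,m^{\beta/(2(n+1)^2)}.$$

In particular, let $M_j\in\mathcal G$ with $m_{\rm ADM}(M_j)\to0$, and let $p_j\in\Sigma_j(r_0)$. Then $\Omega_j(r)\to B(r)$ for every $r\ge r_0$, and $B_{M_j}(p_j,R)\to B(R)$ for every $R>0$, in the intrinsic flat volume sense. These are Theorems 3.2 and 3.3 of [HLP].

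### Previous proofs

Lee and Sormani [LeS] conjectured intrinsic flat stability of the positive mass theorem and proved it under rotational symmetry. Huang and Lee [HL] proved stability for graphs in the extrinsic flat topology. Huang, Lee and Sormani [HLS] stated the qualitative form of (a) and a weaker form of (b), but their proof had a gap. Two complete routes are known.

1. **Volume above distance below.** Allen and Perales [AP] proved (a) for entire graphs by extending the convergence theorem of Allen, Perales and Sormani [APS] to manifolds with boundary (see also [AB]). That theorem passes through almost everywhere convergence of distances along a subsequence, the selection of a large set of uniform convergence, and a glued ambient space.

   Huang, Lee and Perales [HLP] treated horizons by attaching cylinders and caps and constructing almost expanding diffeomorphisms from the ball. They deduced (b) using a theory of intrinsic flat convergence of points, Gromov–Hausdorff convergence of annuli, and a further theorem that removes subsequences and exceptional radii.

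2. **Compactness and rigidity.** Del Nin and Perales [DP] completed the original argument for (a). One extracts a limit space and a limit map by Wenger's compactness theorem and Sormani's Arzelà–Ascoli theorem. One then identifies the limit by a Lipschitz-volume rigidity theorem for integral current spaces. Related rigidity theorems are due to Basso, Creutz and Soultanis [BCS] and to Züst [Z].

Both routes also need the volume convergence proved in [HLS] from the estimates of [HL]. Those estimates use the sharp Minkowski inequality for outward-minimizing hypersurfaces and a mean-convexity theorem of Huang and Wu. For $n=3,4$ they also use a strong maximum principle for the scalar curvature operator.

For general asymptotically flat manifolds, Dong and Song [DS] and Wang and Zhang [WZ] prove a different conclusion, namely measured Gromov–Hausdorff convergence after excising a region.

### What is new

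Two elementary lemmas, proved in Section 3, replace all of the convergence theory above. The horizon contributes one term to one inequality, and parts (a) and (b) come from the same construction. To my knowledge, both this argument and the power rates in Theorem 1 are new. I do not claim that the exponents are sharp.

We also prove the required mass estimate, in Section 5, so that no result of [HL, HLS, AP, HLP, DP] is assumed. That section follows Lam's flux identity [La] and the differential inequality of Huang and Lee [HL]. It uses the Michael–Simon inequality and needs none of the three inputs to [HL] listed above.

Filling inside a sup-normed space by means of the Kuratowski embedding goes back to Gromov [G]. Estimating $d_{\mathcal F}$ by a thin cylinder together with a discarded set of small volume is familiar from [LaS, APS].

## 2. Preliminaries

### Standard tools

We use the currents of Ambrosio and Kirchheim [AK]. Write $\mathbf M$ for mass and $[K]$ for integration over a subset $K$ of an oriented Riemannian manifold, so that $\mathbf M([K])=\operatorname{Vol}K$. For an integer rectifiable $n$-current $T$ in a complete metric space $Z$, let
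$$\mathbb F(T)=\inf\{\mathbf M(T-\partial Q)+\mathbf M(Q):\ Q\text{ an integral }(n+1)\text{-current in }Z\}.$$
This quantity is subadditive and at most $\mathbf M(T)$. By definition, $d_{\mathcal F}(K,K')$ is the infimum of $\mathbb F(\iota_\#[K]-\kappa_\#[K'])$ over all distance-preserving maps $\iota,\kappa$ into a common $Z$.

Besides the area, coarea and divergence theorems, we use three standard facts.

* **Push-forward** [AK]. For a Lipschitz map $F$, the operator $F_\#$ commutes with $\partial$ and multiplies the mass of an $l$-current by at most $(\operatorname{Lip}F)^l$. The current $F_\#[K]$ depends only on $F|_K$.
* **Slicing** [AK, Theorems 5.6 and 5.7]. Let $\sigma$ be a 1-Lipschitz function on a compact oriented Riemannian manifold $\Omega$. Every interval of length $\ell$ contains an $s$ such that $[\{\sigma\le s\}]$ is an integral current with boundary mass at most $\operatorname{Area}\partial\Omega+\ell^{-1}\operatorname{Vol}\Omega$.
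* **The Michael–Simon inequality** [MS], applied to the constant function. A closed hypersurface $\Gamma\subset\mathbb R^n$ with mean curvature $H$ satisfies
$$|\Gamma|^k\le C(n)\int_\Gamma|H|,\qquad k=\frac{n-2}{n-1}.\tag{2}$$

### The quantity $\mu$

Fix $M\in\mathcal G$ and $r\ge r_0$, and write $B=B(r)$ and $\Omega=\Omega(r)$. From now on, constants $C$ depend only on $n,r_0,\gamma,D,\alpha,r$. Orient $M$ so that $\pi$ preserves orientation. The choice is immaterial, since Euclidean balls have orientation-reversing isometries.

Let $d$ be either of the two distances on $\Omega$ in Theorem 1(a). In both cases $\pi$ is 1-Lipschitz for $d$, and $d(q,q')$ is at most the length of any path from $q$ to $q'$ in $\Omega$. Moreover,
$$\operatorname{diam}(\Omega,d)\le L:=2D+6(1+\gamma)r.$$
Indeed, every point of $\Omega$ is within length distance $\max\{D,(1+\gamma)r\}$ of $\Sigma(r_0)$, by (G5) or by lifting a radial segment. Any two points of $\Sigma(r_0)$ are joined by a lifted circular arc of length at most $4(1+\gamma)r$.

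Each component of $\partial M$ lies in a horizontal hyperplane. Hence $\partial U$ is a smooth closed hypersurface with the same area as $\partial M$. Put $w=|\nabla f|$ outside $\overline U$ and $w=0$ on $\overline U$, and define
$$\mu=\int_Bw\,dx+L\,|\partial U|.$$
The volume element of $M$ lies between $dx$ and $(1+w)\,dx$. The divergence theorem gives $n|U|\le r|\partial U|$. Therefore
$$|U|\le\mu,\qquad\quad|\pi K|\le\operatorname{Vol}K\le|\pi K|+\mu\quad\text{for Borel sets }K\subset\Omega.\tag{3}$$

Curvature enters only through the following estimate, which is proved in Section 5.

**Proposition 2.** *If $m_{\rm ADM}(M)\le m$ and $0<m\le1$, then $\mu\le Cm^\beta$.*

## 3. Averaging and filling

Throughout this section we assume that
$$\mu\le t^{n+1}|B|\qquad\text{for some }t\in(0,1).\tag{4}$$
By (3) and (G3), both $\operatorname{Vol}\Omega$ and $\operatorname{Area}\partial\Omega$ are then at most $C$.

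Let $\mathcal E$ be the separable Banach space of continuous functions on $\Omega$ with the sup norm. Write $\hat x=(x,f(x))$, and define $\phi:B\to\mathcal E$ by
$$\phi(x)=d(\hat x,\cdot)\quad(x\notin U),\qquad\qquad\phi(x)=0\quad(x\in U).$$
Each $\phi(x)$ is a function with values in $[0,L]$. By the triangle inequality,
$$\|\phi(x)-\phi(y)\|=d(\hat x,\hat y)\qquad\text{for }x,y\in B\setminus U.$$

**Lemma 3 (averaging).** *There is a map $\psi:B\to\mathcal E$ that is 1-Lipschitz for the Euclidean distance and satisfies*
$$\int_B\|\phi-\psi\|\,dx\le Ct.$$

*Proof.* We first show that if $A$ is a ball and both $A$ and $A+v$ lie in $B$, then
$$\int_A\|\phi(x+v)-\phi(x)\|\,dx\le|v|\,(|A|+\mu).\tag{5}$$
If the segment $[x,x+v]$ misses $\partial U$, then it either lies in $U$ or lifts to a path in $\Omega$. In both cases the integrand is at most $|v|\int_0^1(1+w(x+sv))\,ds$. By Fubini's theorem, such points $x$ contribute at most $|v|(|A|+\int_Bw)$.

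The remaining points lie in the image of $\partial U\times[0,1]$ under $(y,s)\mapsto y-sv$. This image has measure at most $|v|\,|\partial U|$, and the integrand is at most $L$. This proves (5).

Now define
$$\bar\phi(x)=\frac1{|tB|}\int_{tB}\phi(x+v)\,dv\quad\big(x\in(1-t)B\big),\qquad\psi(x)=\bar\phi\big((1-t)x\big)\quad(x\in B).$$
Apply (5) with $A=x+tB$ and $v=y-x$. Since $\mu\le t|A|$ by (4), we obtain
$$\|\bar\phi(y)-\bar\phi(x)\|\le(1+t)|y-x|.$$
Hence $\operatorname{Lip}\psi\le(1+t)(1-t)\le1$, and $\|\psi-\bar\phi\|\le2tr$ on $(1-t)B$.

Next apply (5) with $A=(1-t)B$ and average over $v\in tB$. This gives
$$\int_{(1-t)B}\|\bar\phi-\phi\|\,dx\le2tr|B|.$$
The rest of $B$ has measure at most $nt|B|$, and $\|\phi-\psi\|\le L$ there. Altogether, $\int_B\|\phi-\psi\|\le(4r+nL)|B|\,t$. $\square$

Give $Z=\mathbb R^n\times\mathcal E$ the norm $\|(x,e)\|=\max\{|x|,\|e\|\}$, and define
$$\iota:\Omega\to Z,\quad\iota(\hat x)=(x,\phi(x)),\qquad\qquad\kappa:B\to Z,\quad\kappa(x)=(x,\psi(x)).$$
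**Both maps preserve distances.** For $\iota$, the second coordinate attains the maximum, because $\pi$ is 1-Lipschitz. For $\kappa$, the first coordinate attains it, because $\psi$ is 1-Lipschitz.

The gap between the two embeddings is $u=\|\phi-\psi\|$. By Lemma 3,
$$\int_Bu\,dx\le Ct,\qquad\text{and so}\qquad|\{u>\tau\}|\le Ct/\tau\quad\text{for all }\tau>0.\tag{6}$$

**Lemma 4 (filling).** *Let $K\subset\Omega$ be a compact set for which $[K]$ is an integral current. Let $B'\subset B$ be a ball containing $\pi K$. Then for $0<\tau\le1$,*
$$\mathbb F\big(\iota_\#[K]-\kappa_\#[B']\big)\le C\Big(\tau+\tau\,\mathbf M(\partial[K])+\frac t\tau\Big)+|B'\setminus\pi K|.$$

*Proof.* We move $\phi$ towards $\psi$ at speed at most one for time $\tau$. Define $G:[0,\tau]\times\Omega\to Z$ by
$$G(s,\hat x)=G_s(\hat x)=\Big(x,\ \max\big\{\phi(x)-s,\ \min\{\psi(x),\,\phi(x)+s\}\big\}\Big),$$
where the maximum and minimum of functions are taken pointwise. Then
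$$\|G_s(q)-G_{s'}(q')\|\le|s-s'|+d(q,q').$$
So each $G_s$ is 1-Lipschitz, and $G$ is 2-Lipschitz on the Riemannian product. Also $G_0=\iota$, and $G_\tau=\kappa\circ\pi$ wherever $u\circ\pi\le\tau$.

Put $Q=G_\#([0,\tau]\times[K])$ and $P=G_\#([0,\tau]\times\partial[K])$. Then
$$\mathbf M(Q)\le2^{n+1}\tau\operatorname{Vol}K,\qquad\mathbf M(P)\le2^n\tau\,\mathbf M(\partial[K]).$$
We have $\partial Q=G_{\tau\#}[K]-\iota_\#[K]-P$ and $\pi_\#[K]=[\pi K]$. Therefore
$$\iota_\#[K]-\kappa_\#[B']=-\partial Q-P+\Big(G_{\tau\#}[K]-(\kappa\circ\pi)_\#[K]\Big)-\kappa_\#[B'\setminus\pi K].$$
The term in large parentheses compares two 1-Lipschitz maps that agree outside $\{u\circ\pi>\tau\}$. By (3), (4) and (6), its mass is at most
$$2\operatorname{Vol}\{u\circ\pi>\tau\}\le2\big(|\{u>\tau\}|+\mu\big)\le Ct/\tau.$$
The last term has mass at most $|B'\setminus\pi K|$. Adding the four masses proves the lemma. $\square$

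## 4. Proof of Theorem 1

By Proposition 2, if $m_0$ is small enough then (4) holds with $t=Cm^{\beta/(n+1)}$.

**Part (a).** Apply Lemma 4 with $K=\Omega$, $B'=B$ and $\tau=\sqrt t$. Since $|B\setminus\pi\Omega|=|U|\le\mu$, we get
$$d_{\mathcal F}(\Omega,B)\le C\sqrt t.$$
By (3), we also have $\big|\operatorname{Vol}\Omega-|B|\big|\le\mu\le Ct$. This proves (a).

**Part (b).** Carry out the construction with $r=r_0+R$ and with $d$ the distance of $M$. Put
$$x_0=\pi p,\qquad B'=B(x_0,R)\subset B,\qquad K_s=B_M(p,s),\qquad\tau=t^{1/(n+1)}.$$
For $s\le R$ we have $\pi K_s\subset B'$, so $K_s\subset\Omega$. Decreasing $m_0$, we may assume that $\sqrt\tau<\min\{R,r_0/2\}$.

By (G3), the function $u$ is $(2+\gamma)$-Lipschitz on $B(x_0,\tau)$. Comparing $u(x_0)$ with the average of $u$ over this ball and using (6), we find
$$u(x_0)\le(2+\gamma)\tau+Ct/\tau^n\le C\tau.$$
Hence every $x\in B'\setminus U$ with $u(x)\le\tau$ satisfies
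$$d(p,\hat x)=\|\phi(x_0)-\phi(x)\|\le u(x_0)+|x_0-x|+u(x)\le|x_0-x|+C\tau.$$
Thus $B'\setminus\pi K_s$ is covered by $U$, the set $\{u>\tau\}$, and the shell $\{s-C\tau<|x-x_0|\le R\}$. By (3) and (6),
$$|B'\setminus\pi K_s|\le C\sqrt\tau\qquad\text{for all }s\in[R-\sqrt\tau,R].$$
Using (3) again, we get for the same values of $s$
$$\big|\operatorname{Vol}K_R-|B'|\big|\le C\sqrt\tau,\qquad\operatorname{Vol}(K_R\setminus K_s)\le C\sqrt\tau.$$

By slicing with $\sigma=d(p,\cdot)$, choose $s$ in this interval so that $[K_s]$ is integral and $\mathbf M(\partial[K_s])\le C/\sqrt\tau$. Lemma 4 then gives
$$d_{\mathcal F}(K_R,B')\le\operatorname{Vol}(K_R\setminus K_s)+\mathbb F\big(\iota_\#[K_s]-\kappa_\#[B']\big)\le C\sqrt\tau.$$
Since $B'$ is a translate of $B(R)$ and $\sqrt\tau\le Cm^{\beta/(2(n+1)^2)}$, this proves (b). $\square$

## 5. Proof of Proposition 2

### Step 1. Level sets

By (G5), $M$ is connected. By the Jordan–Brouwer theorem, $U$ is therefore a finite union of disjoint domains, each bounded by a single component of $\partial U$. Extend $f$ continuously to $\mathbb R^n$ by a constant on each of them. By (G4), $f$ has a limit $h_\infty\in(-\infty,\infty]$ at infinity.

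Call $h$ *good* if it is a regular value of $f$, lies outside the finite set $f(\overline U)\cup\{h_\infty\}$, and satisfies (G2). By Sard's theorem, almost every $h$ is good. We consider only good values.

The level set $\Gamma_h=f^{-1}(h)$ is a closed smooth hypersurface, possibly empty. It is the boundary of the bounded open set
$$E_h=\{f<h\}\quad\text{if }h<h_\infty,\qquad\qquad E_h=\{f>h\}\quad\text{if }h>h_\infty.$$
No component of $\Gamma_h$ lies inside another, since filling in the outer one would reduce the perimeter, contrary to (G2). So $E_h$ has no holes: it is the disjoint union of the solid regions bounded by the components of $\Gamma_h$. The mean curvature $H$ with respect to the outward normal $\nu$ is positive.

Let $V(h)=|\Gamma_h|$. On each side of $h_\infty$ the sets $E_h$ are nested, so $V$ is monotone there by (G2). The level sets move with normal speed $1/|\nabla f|$, so the first variation of area gives
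$$|V'(h)|=\int_{\Gamma_h}\frac H{|\nabla f|}.\tag{7}$$
Comparing $E_h$ with $E_h\cup B(\rho)$ in (G2) gives $|\Gamma_h|\le|\Gamma_h\setminus B(\rho)|+|\partial B(\rho)|$. Hence
$$|\Gamma_h\cap B(\rho)|\le|\partial B(\rho)|\qquad\text{for all }\rho>0.\tag{8}$$

### Step 2. Lam's inequality and the horizon

Let $Y=\nabla f/\sqrt{1+|\nabla f|^2}$. Its Jacobian matrix $\nabla Y$ represents the shape operator of the graph, and the field in (1) is $X=(\operatorname{div}Y)Y-\nabla_YY$. The Gauss equation therefore gives Reilly's identity [R]:
$$\operatorname{div}X=(\operatorname{tr}\nabla Y)^2-\operatorname{tr}\big((\nabla Y)^2\big)=\operatorname{Scal}_M\ge0.$$
On a good level set we have $\nabla f=f_\nu\nu$ and $\Delta f=f_{\nu\nu}+Hf_\nu$. Thus $X\cdot\nu=H|\nabla f|^2/(1+|\nabla f|^2)$ there.

Let $\Gamma$ be a finite union of components of good level sets, possibly at different heights. Suppose these components bound disjoint compact regions whose interiors cover $\overline U$. The divergence theorem outside these regions gives
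$$\int_\Gamma\frac{|\nabla f|^2}{1+|\nabla f|^2}\,H\le c_nm.\tag{9}$$

By (G1), the height function on $M$ is locally constant on $\partial M$ and has gradient of length one there. Its level sets therefore foliate a collar of $\partial M$. Choose one good leaf near each component of $\partial M$ and project it to $\mathbb R^n$. This produces admissible hypersurfaces $\Gamma$ arbitrarily close to $\partial U$, with $|\nabla f|\ge1$ on $\Gamma$ and $|\Gamma|\to|\partial U|$. By (2) and (9),
$$|\partial U|\le Cm^{1/k}\le Cm.\tag{10}$$

Any $\Gamma_h$ becomes admissible after adding such leaves around the components of $U$ outside $E_h$. The added terms in (9) are positive, so (9) also holds for $\Gamma=\Gamma_h$.

### Step 3. The area of level sets changes quickly

For $0<\lambda\le1$ we have, on $\Gamma_h$,
$$1\le\frac2{\lambda^2}\,\frac{|\nabla f|^2}{1+|\nabla f|^2}+\frac\lambda{|\nabla f|}.$$
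Indeed, the first term is at least $1$ where $|\nabla f|\ge\lambda$, and the second is at least $1$ elsewhere. Multiply by $H$ and integrate over $\Gamma_h$. By (2), (7) and (9),
$$V^k\le C_0\big(m\lambda^{-2}+\lambda|V'|\big),\qquad C_0=C_0(n).$$
Put $a=(2C_0m)^{1/k}\le Cm$. Where $V>a$, we may choose $\lambda^2=2C_0mV^{-k}$ and absorb the first term on the right. This yields
$$1\le C\sqrt m\;V^{-3k/2}\,|V'|\qquad\text{wherever }V>a.\tag{11}$$

### Step 4. Integration over heights

By the coarea formula,
$$\int_Bw\,dx=\int_{\mathbb R}|\Gamma_h\cap B|\,dh.$$
By (8), the integrand on the right is at most $\min\{V(h),|\partial B|\}$. It vanishes outside an interval of length $L$, because the height function is 1-Lipschitz on $\Omega$. So the heights with $V\le a$ contribute at most $aL\le Cm$.

For $b\in(0,\infty]$, consider next the heights with $a<V\le b$. Multiply the integrand by (11) and substitute $v=V(h)$ on each side of $h_\infty$. Here we use that $\int g(V)|V'|\,dh\le\int g(v)\,dv$ for monotone $V$ and $g\ge0$. These heights contribute at most
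$$C\sqrt m\,J(b),\qquad\text{where}\quad J(b)=\int_0^b\min\{v,|\partial B|\}\,v^{-3k/2}\,dv.$$

*The case $n\ge5$.* Here $1<3k/2<2$, so $J(\infty)\le C$. Taking $b=\infty$ gives $\int_Bw\le C\sqrt m$.

*The case $n=3,4$.* Here $3k/2$ equals $3/4$ or $1$. Take $b=|\partial B(\rho)|$ with $\rho\ge r$. In both dimensions $J(b)\le C\sqrt\rho$. We claim that if $V(h)>b$ and $\Gamma_h$ meets $B$, then
$$|h-\Lambda-S(\rho)|\le\gamma\rho^\alpha.\tag{12}$$

By (8), $\Gamma_h$ contains a point $x$ with $|x|>\rho$. By (G4),
$$h=f(x)\ge\Lambda+S(\rho)-\gamma\rho^\alpha.$$
If $S\equiv0$, the same point gives the upper bound in (12). Otherwise $h_\infty=\infty$ and $E_h=\{f<h\}$. In that case $h>\Lambda+S(\rho)+\gamma\rho^\alpha$ would imply $\partial B(\rho)\subset E_h$. Since $E_h$ has no holes, it would follow that $B\subset B(\rho)\subset E_h$, so $\Gamma_h$ would miss $B$. This proves (12).

The heights with $V>b$ thus contribute at most $2\gamma\rho^\alpha|\partial B|$, and
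$$\int_Bw\,dx\le C\big(m+\sqrt{m\rho}+\rho^\alpha\big).$$
Choosing $\rho=r\,m^{-1/(1+2|\alpha|)}$ gives $\int_Bw\le Cm^\beta$.

In both cases, adding (10) gives $\mu\le Cm^\beta$. This proves Proposition 2 and completes the proof of Theorem 1. $\square$
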